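\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\one{\mathbf{1}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\bc{\mathbf{c}}
\def\bd{\mathbf{d}}
\def\glh{\widehat{\mathfrak{gl}}}
\def\slh{\widehat{\mathfrak{sl}}}
\def\tL{\tilde{\mathcal{L}}}

\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\res}{res}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title[Geometric and path bases]
{The transition matrix between the geometric and path bases of
representations of type $A$ affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Savage matched the labels and weights of Nakajima's basis
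of an integrable representation of $\slh_{n+1}$ with those of the path
basis of Date, Jimbo, Kuniba, Miwa and Okado.  We compare the vectors
themselves.  In every rank and level, the path basis consists of
evaluations at torus fixed points, and it pairs with Nakajima's basis
by a unitriangular integer matrix.  The same holds for $\glh_{n+1}$,
whose action on constructible functions we construct, solving a
problem of Frenkel and Savage.  At level one we give a closed formula
for the matrix in all weights far enough from the root hyperplanes.
\end{abstract}

\maketitle

\section*{Introduction}

Two quite different constructions attach a basis to an integrable
highest weight representation $L(\Lambda)$ of $\slh_{n+1}$.  The first
comes from solvable lattice models.  E. Date, M. Jimbo, A. Kuniba,
T. Miwa and M. Okado \cite{D} embedded $L(\Lambda)$ in a Fock space
and selected one coordinate function $\xi_\eta$ for each path $\eta$.
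These functions form a basis of the dual of $L(\Lambda)$.  The second
is due to H. Nakajima \cite{N94}, following G. Lusztig.  It realizes
$L(\Lambda)$ in constructible functions on Lagrangian quiver
varieties, with one basis vector $g_X$ for each irreducible component
$X$.

I. Frenkel and A. Savage \cite{FS} found an explicit bijection between
components and paths and proved that $g_X \mapsto \xi_\eta$ is a
weight-preserving isomorphism of vector spaces.  Their theorem does
not involve the raising and lowering operators, and it gives no
information on the numbers $\xi_\eta(g_X)$.  They also introduced
larger varieties adapted to $\glh_{n+1}$, and left open the problem of
constructing on them a Heisenberg algebra that commutes with
Nakajima's operators \cite[\S\S 4.3, 5.3]{FS}.

In this paper we replace their isomorphism of vector spaces by an
isomorphism of representations.  We define an action of $\glh_{n+1}$
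on the constructible functions on the larger varieties.  We show that
restriction to the torus fixed points identifies the submodule
generated by the vacuum with the irreducible submodule of the Fock
space, so that $\xi_\eta$ becomes evaluation at a point.  Our main
result, Theorem~\ref{thm:main}, states that in every rank and level
\emph{the matrix $(\xi_\eta(g_X))$ is integral and unitriangular} for
an explicit dominance order, for $\slh_{n+1}$ as well as for
$\glh_{n+1}$.  The bijection of \cite{FS} is the diagonal of this
matrix.  At level one we compute the whole matrix for the weights that
are far from the root hyperplanes.  Every Weyl group orbit of weights
contains such weights.  The entries are unbounded and of both signs,
so the two bases are not dual to each other.

The method comes from the lattice models.  We collect the
modifications of a module along the line $x=0$ into a transfer
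operator.  A product of two transfer operators involves only modules
over $\C[y]$, and can be computed.  All the relations we need follow
from such products.

Let us describe the closest earlier work.  Savage \cite{Sa}, Kang and
Park \cite{KP} and Park \cite{P} related components to Young walls and
paths by isomorphisms of crystals.  Baumann \cite{Ba} and Fang, Lan
and Xiao \cite{FLX} proved that the semicanonical and canonical bases
are unitriangular for orders derived from the crystal, and Jacon
\cite{J} compared the canonical basis with the standard basis of the
Fock space using another order.  Yin and Zhang \cite{YZ} compared the
semicanonical and PBW bases in finite type $A$; this is a special case
of our theorem (Remark~\ref{rem:pbw}).  Heisenberg algebras are known
to act on the \emph{cohomology} of moduli of sheaves and of cyclic
quiver varieties \cite{B,MO}.  For constructible functions, Bozec
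\cite{Bo} and Hennecart \cite{H} treat quivers with loops, but for a
cyclic quiver with at least two vertices their algebra is that of
Lusztig and has no Heisenberg part.  On the algebraic side we use the
whirls and loop symmetric functions of Yamada \cite{Y} and of Lam and
Pylyavskyy \cite{LP}.  Our operators lift the action of the Hall
algebra of the cyclic quiver on the Fock space \cite{VV,Sch} at $q=1$.
That minors count flags of submodules was observed by Geiss, Leclerc
and Schr\"oer \cite{GLS} in finite type and by Scott \cite{Sc} for
$\slh_2$.

We do not obtain a closed formula for the matrix in all weights.  Such
a formula would contain the expansion of the semicanonical basis in
the PBW basis for every $\mathfrak{sl}_N$.

The plan is the following.  Sections~\ref{sec:var} and~\ref{sec:fock}
recall the quiver varieties and the path basis.  In
Section~\ref{sec:flags} we attach a polynomial to each module and find
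its leading term.  Section~\ref{sec:action} constructs the action of
$\glh_{n+1}$.  The two bases are compared in Section~\ref{sec:comp},
and the formula at level one is proved in Section~\ref{sec:level1}.


\section{The Quiver Varieties}
\label{sec:var}

\subsection{Definitions}

Fix $n \ge 1$ and put $r=n+1$ and $I=\Z/r\Z$.  Grade $R=\C[x,y]$ by
$I$, with $\deg x=1$ and $\deg y=-1$.  All modules and submodules are
$I$-graded.  The dimension $\dim N$ of a module is an element of
$\N^I$.  The unit vectors of $\N^I$ are identified with the simple
roots $\alpha_i$, and $\delta=\sum_i\alpha_i$.  We write $|\bd|$ for
the sum of the entries of $\bd\in\N^I$.

Fix $l\ge1$ and $0\le\gamma_1\le\dots\le\gamma_l\le n$, and write
$\Lambda=\sum_a\Lambda_{\gamma_a}=\sum_i w_i\Lambda_i$.  Let $P$ be
the free $R$-module on generators $\omega_1,\dots,\omega_l$ of degrees
$\gamma_1,\dots,\gamma_l$.

\begin{defin}[\cite{N94,FS}]
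Let $\tL(\bv,\bw)$ be the variety of submodules $J\subset P$ such that
$\dim P/J=\bv$ and $x$ is nilpotent on $P/J$.  Let
$\mathcal{L}(\bv,\bw)$ be the closed subvariety on which $y$ is
nilpotent as well.
\end{defin}

This is the transpose of the definition in \cite[\S 2]{FS}.  The space
$\mathbf{V}$ used there is the dual of $P/J$, the moment map equation
is $xy=yx$, and stability says that the $\omega_a$ generate $P/J$.

Integrals of constructible functions are taken with respect to the
Euler characteristic.  We use Fubini's theorem, and the fact that the
integral of a function invariant under a torus equals its integral
over the fixed locus.

Let $\mathcal{M}$ be the set of $l$-tuples $M=(Y_1,\dots,Y_l)$ of
Young diagrams, and let $Y(j)$ be the length of row $j$ of $Y$.  To
the box of $Y_a$ in row $j$ and column $p$ we attach the monomial
$x^{p-1}y^{j-1}\omega_a$ and its degree $\gamma_a+p-j$.  The remaining
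monomials span a submodule $J_M$.  The $J_M$ are the fixed points of
the torus $T$ that rescales $x,y,\omega_1,\dots,\omega_l$.

\subsection{Irreducible Components}

For integers $a<b$, the \emph{string} $[a,b)$ is the cyclic
$\C[x]$-module of length $b-a$ with nilpotent $x$ and generator of
degree $a$.  It is unchanged when $r$ is added to both $a$ and $b$.  A
finite-dimensional module $N$ with nilpotent $x$ is a sum of strings
over $\C[x]$.  The multiset $f$ of these strings is the \emph{type} of
$N$.  Put
\[
\bc(f)=(\bc_1,\bc_2,\dots),\qquad \bc_p=\dim x^{p-1}N/x^pN .
\]
The number of strings of length $p$ whose last vector has degree $i$
is $c_{p,i}-c_{p+1,i+1}$.  Hence $f\mapsto\bc(f)$ is a bijection onto
the finitely supported sequences with $c_{p,i}\ge c_{p+1,i+1}$ for all
$p,i$.  We call these sequences \emph{dominant}.

For two finitely supported sequences in $\N^I$ with the same sum,
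write $\bd\preceq\bd'$ if $\bd_1+\dots+\bd_p\le\bd_1'+\dots+\bd_p'$
entrywise for all $p$.  Write $f'\le f$ if $\bc(f)\preceq\bc(f')$.
This says that the graded ranks of the powers of $x$ for $f'$ are at
most those for $f$.

Let $f_M$ be the type of $P/J_M$.  Its strings are the rows of $M$.
We write $M'\le M$ if $f_{M'}\le f_M$.  Thus $M'\le M$ means that $M$
and $M'$ have equally many boxes of each degree and that, for all $p$
and $i$, the first $p$ columns of the diagrams of $M'$ contain at
least as many boxes of degree $i$ as those of $M$.

We call $M$ \emph{cylindric} if
$Y_a(j)\ge Y_{a+1}(j+\gamma_{a+1}-\gamma_a)$ for all $j\ge1$ and
$1\le a\le l$, where $Y_{l+1}=Y_1$ and $\gamma_{l+1}=\gamma_1+r$.  In
terms of Maya diagrams this is the condition
$m_1\le\dots\le m_l\le m_1[n+1]$ of \cite{FS}.  A cylindric $M$ is
\emph{$n$-reduced} if there is no $p\ge1$ for which $f_M$ contains all
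$r$ strings of length $p$.

\begin{prop}[{\cite[\S\S 1.3, 5.2, 5.3]{FS}}]
\label{prop:FS}
For each $J\in\tL(\bv,\bw)$, the type of $P/J$ is $f_M$ for exactly
one cylindric $M$.  The set $\mathcal{C}_M$ of points of type $f_M$ is
irreducible of dimension $\sum_i v_i(w_i-v_i+v_{i+1})$, and the
closures $X_M$ of these sets are the irreducible components of the
varieties $\tL(\bv,\bw)$.  The $X_M$ with $M$ $n$-reduced are the
irreducible components of the varieties $\mathcal{L}(\bv,\bw)$.
\end{prop}

Note that $J_M\in\mathcal{C}_M$, and that $\le$ is a partial order on
cylindric tuples.


\section{The Fock Space And The Path Basis}
\label{sec:fock}

\subsection{The Lie Algebra}

We write $\glh_r=\mathfrak{n}^-\oplus\mathfrak{h}\oplus\mathfrak{n}^+$,
where $\mathfrak{h}$ is spanned by the simple coroots $H_i$.  We omit
the identity matrix and the degree operator, which act below by a
scalar and by $-v_0$.  Let $U^\pm$ be the enveloping algebra of
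$\mathfrak{n}^\pm$.  Transposition is an anti-involution exchanging
$U^-$ and $U^+$.

The algebra $\mathfrak{n}^-$ corresponds to the group $\mathcal{U}$ of
periodic unitriangular matrices
\[
Ge_a=e_a+\sum_{b>a}z_{a,b}\,e_b\quad(a\in\Z),\qquad
z_{a+r,b+r}=z_{a,b}.
\]
Setting $\zeta e_a=e_{a+r}$, we may also view $G$ as an $r\times r$
matrix over $\C[[\zeta]]$.  Then $\mathfrak{n}^-$ is the direct sum of
the negative part of $\slh_r$ and the scalar matrices
$\zeta\C[\zeta]$.  The coordinate ring of $\mathcal{U}$ is the
polynomial ring $\C[z]$, with one variable $z_{a,b}$ for each string
$[a,b)$.  Its monomials $z^f$ are indexed by types.  It is graded by
$\N^I$, and its graded dual is $U^-$.  So elements of $\mathcal{U}$
lie in the completion of $U^-$.

For $t=(t_i)_{i\in I}$, the \emph{whirl} $W(t)\in\mathcal{U}$ is given
by $W(t)e_a=e_a+t_ae_{a+1}$.  Define $F_\bd\in U^-$ by
\[
W(t)=\sum_{\bd\in\N^I}t^\bd F_\bd ,
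\]
and let $E_\bd$ be the transpose of $F_\bd$.  The elements
$E_{\alpha_i}$ and $F_{\alpha_i}$ are the Chevalley generators $E_i$
and $F_i$.

\subsection{The Path Basis}

The \emph{beads} of a diagram $Y$ of charge $\gamma$ are the integers
$\beta_j=\gamma+Y(j)-j+1$, $j\ge1$.  We identify $Y$ with
$e_{\beta_1}\wedge e_{\beta_2}\wedge\cdots$.  The Fock space
$\mathcal{F}$ is the tensor product of the spaces of such wedges of
charges $\gamma_1,\dots,\gamma_l$.  It is a $\glh_r$-module with basis
$|M\rangle$, $M\in\mathcal{M}$, in which transposed elements act by
transposed matrices.  A whirl moves each bead by at most one step.
Hence $F_\bd$ adds to $M$, in all possible ways, a set of boxes with
degrees counted by $\bd$ and no two in the same row of a diagram.  The
operator $E_\bd$ removes such sets.

The empty tuple generates the irreducible module $L(\Lambda)$ under
$\slh_r$, and an irreducible module $\tilde L(\Lambda)$ under
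$\glh_r$.  The latter is the tensor product of $L(\Lambda)$ with the
Fock module of the Heisenberg algebra of scalar matrices.  By
\cite[Corollary 10.4]{K},
\begin{equation}
\label{eq:presentation}
\tilde L(\Lambda)=U^-\Big/\sum_iU^-F_i^{w_i+1}.
\end{equation}
Let $\xi_M$ be the linear form on $\tilde L(\Lambda)$ that takes the
coefficient of $|M\rangle$.

\begin{prop}[{\cite[Proposition 4.7]{D}}]
\label{prop:span}
The $\xi_M$ with $M$ cylindric span the graded dual of
$\tilde L(\Lambda)$.
\end{prop}

The $n$-reduced tuples are the highest lifts $M_\eta$ of the
$\Lambda$-paths $\eta$ \cite[\S 6.2]{FS}.  The vector $\xi_\eta$ of
the \emph{path basis} is the restriction of $\xi_{M_\eta}$ to
$L(\Lambda)$.


\section{Flags Of Submodules}
\label{sec:flags}

In this section $N$ is a finite-dimensional $R$-module on which $x$ is
nilpotent.

\subsection{The Flag Polynomial}

A \emph{flag} of length $k$ in $N$ is a chain of submodules
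$N=N^0\supset N^1\supset\dots\supset N^k=0$ with $xN^{p-1}\subset N^p$
for all $p$.  Repetitions are allowed.  For $k$ families of variables
$t_p=(t_{p,i})_{i\in I}$, put
\[
\Phi_N(t_1,\dots,t_k)=\int_{\text{flags}}\ \prod_{p=1}^k
t_p^{\,\dim N^{p-1}/N^p}.
\]
Rescaling one summand of a direct sum and passing to fixed flags gives
\begin{equation}
\label{eq:mult}
\Phi_{N\oplus N'}=\Phi_N\Phi_{N'} .
\end{equation}
If $N$ is the string $[a,b)$ with $y=0$, then
\begin{equation}
\label{eq:z}
\Phi_N=\sum_{p_a<\dots<p_{b-1}}t_{p_a,a}\cdots t_{p_{b-1},b-1}
=z_{a,b}\bigl(W(t_k)\cdots W(t_1)\bigr).
\end{equation}
We denote this polynomial by $z_{a,b}(t_1,\dots,t_k)$.  It is a loop
elementary symmetric function in the sense of \cite{LP}.

\begin{lem}
\label{lem:lead}
Let $N$ have type $f$, with all strings of length at most $k$.  Then
every exponent $\bd=(\bd_1,\dots,\bd_k)$ of $\Phi_N$ satisfies
$\bd\preceq\bc(f)$, and $\bc(f)$ occurs with coefficient $1$.  The
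same holds for $z^f(t_1,\dots,t_k)$.
\end{lem}

\begin{proof}
Every flag satisfies $N^p\supset x^pN$, and the submodules $x^pN$ form
a flag.  The last assertion is the case $y=0$, by \eqref{eq:mult} and
\eqref{eq:z}.
\end{proof}

It follows that these $z^f(t_1,\dots,t_k)$ are linearly independent.
So an element of $\C[z]$ that vanishes on all products of whirls is
zero.  Dually, \emph{the $F_\bd$ generate $U^-$}.  It also follows
that every $\preceq$-maximal exponent of a linear combination of the
$z^f(t_1,\dots,t_k)$ is dominant.  Indeed, every exponent lies below
one of the maximal elements among the $\bc(f)$ that are involved, and
these maximal elements do not cancel.

\subsection{Flags Of Length Two}
\label{sec:two}

We recall the indecomposable finite-dimensional graded
$\C[y]$-modules.  If $y$ is nilpotent, such a module is a
\emph{column} $K_{i,m}$, cyclic with a basis in degrees
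$i,i-1,\dots,i-m+1$.  Otherwise $y$ is invertible and $y^r$ acts on
each graded piece by one Jordan block, of size $m$ say.  In both cases
there are exactly $m+1$ submodules.  In the second case their
dimensions are $0,\delta,\dots,m\delta$.

\begin{lem}
\label{lem:two}
The polynomial $\Phi_N(t_1,t_2)$ is a polynomial with integer
coefficients in $z_{i,i+1}=t_{1,i}+t_{2,i}$ and
$z_{i,i+2}=t_{1,i}t_{2,i+1}$, $i\in I$.
\end{lem}

\begin{proof}
There are no flags unless $x^2N=0$.  In that case a flag is a
submodule between $xN$ and $\ker x$.  With $K=\ker x/xN$ we get
\[
\Phi_N=t_1^{\,\dim N/\ker x}\,t_2^{\,\dim xN}\,\Phi_K .
\]
The monomial in front is a product of the $z_{i,i+2}$, because $x$
identifies $N/\ker x$ with $xN$ and raises degrees by one.  Since
$xK=0$, by \eqref{eq:mult} we may assume that $K$ is an indecomposable
$\C[y]$-module.

For a column, $\Phi_K$ equals
\[
h_{i,m}=\sum_{j=0}^m t_{1,i}\cdots t_{1,i-j+1}\;
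t_{2,i-j}\cdots t_{2,i-m+1}.
\]
Here $h_{i,0}=1$, $h_{i,1}=z_{i,i+1}$ and
$h_{i,m}=z_{i,i+1}h_{i-1,m-1}-z_{i-1,i+1}h_{i-2,m-2}$, which settles
this case.  If $y$ is invertible, then
$\Phi_K=\sum_j\pi_1^j\pi_2^{m-j}$ with $\pi_p=\prod_it_{p,i}$.  This
is an integer polynomial in
\[
\pi_1\pi_2=\prod_iz_{i,i+2}\qquad\text{and}\qquad
\pi_1+\pi_2=h_{0,r}-z_{0,2}\,h_{-1,r-2}. \qedhere
\]
\end{proof}

\subsection{Flags Of Arbitrary Length}

The next proof follows the classical proof of the fundamental theorem
on symmetric polynomials, with Lemma~\ref{lem:two} in place of
invariance under adjacent transpositions.

\begin{theo}
\label{thm:flag}
Let $N$ have type $f$.  There is a unique $\Phi_N\in\C[z]$ whose value
at $W(t_k)\cdots W(t_1)$ is $\Phi_N(t_1,\dots,t_k)$ for all $k$.  It
has the form
\[
\Phi_N=z^f+\sum_{f'>f}c_{f'}z^{f'},\qquad c_{f'}\in\Z .
\]
Moreover, for $G,G'\in\mathcal{U}$,
\begin{equation}
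\label{eq:coprod}
\Phi_N(G'G)=\int_{N'\subset N}\Phi_{N/N'}(G)\,\Phi_{N'}(G').
\end{equation}
\end{theo}

\begin{proof}
Fix $k\ge|\dim N|$.  Let $\mathcal{S}$ be the ring of those
polynomials in $t_1,\dots,t_k$ which, for each $p<k$, are integer
polynomials in the $z_{a,b}(t_p,t_{p+1})$ and the variables outside
$t_p,t_{p+1}$.  Integrating first over $N^p$ and applying
Lemma~\ref{lem:two} to $N^{p-1}/N^{p+1}$, we see that
$\Phi_N(t_1,\dots,t_k)\in\mathcal{S}$.  The case $y=0$ shows that all
$z^{f'}(t_1,\dots,t_k)$ lie in $\mathcal{S}$.

Let $\bd$ be a $\preceq$-maximal exponent of some
$\Psi\in\mathcal{S}$.  For $p<k$, consider the coefficient of
$\prod_{j\ne p,p+1}t_j^{\bd_j}$ in $\Psi$.  It is a linear combination
of the $z^{f'}(t_p,t_{p+1})$, and $(\bd_p,\bd_{p+1})$ is one of its
maximal exponents.  By the observation after Lemma~\ref{lem:lead},
$d_{p,i}\ge d_{p+1,i+1}$.  As this holds for all $p$, we have
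$\bd=\bc(f')$ for some type $f'$.  Subtracting an integer multiple of
$z^{f'}$ from $\Psi$ removes the exponent $\bd$, introduces only
smaller exponents, and keeps us in $\mathcal{S}$.

Starting from $\Phi_N(t_1,\dots,t_k)$, this process stops after
finitely many steps.  By Lemma~\ref{lem:lead} it gives an expansion of
the stated form.  The expansion is unique by linear independence.
Setting $t_k=0$ passes from $k$ to $k-1$, so one expansion serves for
all $k$.

If $G$ and $G'$ are products of whirls, \eqref{eq:coprod} is obtained
by cutting a flag at one of its members $N'$.  Both sides are
polynomials in $G$ and $G'$, so the identity holds in general.
\end{proof}

The coefficients of $\Phi_N$ are fixed integer combinations of Euler
characteristics of flag varieties.  Hence they are constructible
functions of $N$.


\section{The Action Of $\glh_{n+1}$}
\label{sec:action}

\subsection{Transfer Operators}

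Let $\CF$ be the direct sum over $\bv$ of the spaces of constructible
functions on $\tL(\bv,\bw)$.  Let $H_i$ act on the summand $\bv$ by
$w_i-2v_i+v_{i-1}+v_{i+1}$.  For $A\in U^-$ with transpose
$A^{\mathsf T}\in U^+$, put
\begin{equation}
\label{eq:action}
(A\phi)(J)=\int_{J'\supset J}\langle A,\Phi_{J'/J}\rangle\,\phi(J'),
\qquad
(A^{\mathsf T}\phi)(J)=\int_{J'\subset J}
\langle A,\Phi_{J/J'}\rangle\,\phi(J').
\end{equation}
By \eqref{eq:coprod} and Fubini's theorem, these formulas define
actions of $U^-$ and of $U^+$ on $\CF$.  For the series
$F(t)=\sum t^\bd F_\bd$ and $E(s)=\sum s^\bd E_\bd$ they read
\begin{equation}
\label{eq:transfer}
\begin{split}
(F(t)\phi)(J)&=\int_{xJ'\subset J\subset J'}t^{\,\dim J'/J}\phi(J'),\\
(E(s)\phi)(J)&=\int_{xJ\subset J'\subset J}s^{\,\dim J/J'}\phi(J').
\end{split}
\end{equation}
On functions supported on the varieties $\mathcal{L}(\bv,\bw)$, the
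operators $E_i$, $F_i$, $H_i$ are those of Nakajima.

Let $\one$ be the function with value $1$ on the point
$\tL(0,\bw)=\{P\}$, and put $\tilde L(\bw)=U^-\one$.  Nakajima's space
$L(\bw)$ is the subspace generated from $\one$ by the $F_i$.

\begin{rem}{\upshape
Any identity between products of whirls gives the same identity
between the operators $F(t)$.  The nontrivial solution of
$W(t_2)W(t_1)=W(t_2')W(t_1')$ is the birational $R$-matrix of
\cite{Y,LP}.  Thus this solution of the Yang-Baxter equation governs
the exchange of two modifications along the line $x=0$.}
\end{rem}

\subsection{The Exchange Relation}

Define formal power series
\[
u_i=s_it_i,\qquad q_i=1+u_i+u_iu_{i-1}+u_iu_{i-1}u_{i-2}+\cdots,
\]
\[
s_i'=s_i\,q_i/q_{i+1},\qquad t_i'=t_i\,q_{i-1}/q_i .
\]

\begin{prop}
\label{prop:exchange}
On $\CF$ one has
\begin{equation}
\label{eq:exchange}
E(s)F(t)=F(t')E(s')\prod_{i\in I}q_i^{H_i}.
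\end{equation}
\end{prop}

\begin{proof}
Put $u_i'=s_i't_i'=u_iq_{i-1}/q_{i+1}$.  Then
\begin{equation}
\label{eq:q}
q_i=1+u_iq_{i-1}=1+u_i'q_{i+1}.
\end{equation}
For a finitely generated graded $\C[y]$-module $K$, let $Q(K)$ be the
integral of $u^{\dim K/K'}$ over the submodules $K'$ of finite
codimension.  If $K$ is finite-dimensional, let $S(K)$ be the integral
of $(u')^{\dim K'}$ over all submodules.  As in \eqref{eq:mult}, $Q$
and $S$ are multiplicative on direct sums.  Define $[K]\in\Z^I$ by
\[
[K]_i=\dim(K/yK)_i-\dim(\ker y)_{i+1}.
\]
This is additive in exact sequences, and
$q^{[K]}=\prod_i(q_i/q_{i-1})^{d_i}$ if $\dim K=\bd$.

Let $K$ be finite-dimensional, let $K^+$ be $K$ with degrees raised by
one, and let $K^0$ be free of finite rank.  We claim that
\begin{equation}
\label{eq:QS}
Q(K^+\oplus K^0)=q^{[K^+\oplus K^0]}\,S(K).
\end{equation}
It suffices to check indecomposable summands.  If $K^0$ is free on one
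generator of degree $i$, the submodules fixed by rescaling $y$ are the
$y^mK^0$, so $Q(K^0)=q_i$.  If $y$ is invertible on $K$, then
$[K^+]=0$, and the claim follows from Section~\ref{sec:two} because
$\prod u_i=\prod u_i'$.  If $K^+=K_{i,m}$, then \eqref{eq:q} gives
\begin{align*}
Q(K^+)&=q_i-u_{i-m}\cdots u_i\,q_{i-m-1},\\
S(K)&=q_{i-m}-u'_{i-m}\cdots u'_i\,q_{i+1}
=q_{i-m}-u_{i-m}\cdots u_i\,q_{i-m-1}q_{i-m}/q_i .
\end{align*}
So $Q(K^+)=(q_i/q_{i-m})S(K)$, and \eqref{eq:QS} is proved.

Both sides of \eqref{eq:exchange} send $\phi$ to a function of the
form $J\mapsto\int\mathcal{K}(J,J')\phi(J')$.  We compare the kernels
by means of the sum and the intersection, as Nakajima does for
$[E_i,F_j]$.  Put $J_+=J+J'$, $J_-=J\cap J'$ and
\[
\bv=\dim P/J',\quad
\mathbf{a}=\dim J/J_-=\dim J_+/J',\quad
\mathbf{b}=\dim J'/J_-=\dim J_+/J .
\]
Both kernels vanish unless $xJ_+\subset J_-$, so we assume this.  Let
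$(J_-:x)$ be the set of elements of $P$ that $x$ maps into $J_-$, and
put $K=(J_-:x)/J_+$.  In $E(s)F(t)$ the intermediate submodule lies
between $xJ_+$ and $J_-$.  In $F(t')E(s')$ it lies between $J_+$ and
$(J_-:x)$.  The kernels of these two products are therefore
\[
s^{\mathbf{a}}t^{\mathbf{b}}\,Q(J_-/xJ_+)\qquad\text{and}\qquad
(s')^{\mathbf{a}}(t')^{\mathbf{b}}\,S(K).
\]
The submodule $(J_-\cap xP)/xJ_+$ of $J_-/xJ_+$ is isomorphic to
$K^+$.  The quotient by it embeds in $P/xP$, so it is free over
$\C[y]$ and splits off.  Thus \eqref{eq:QS} applies.  Finally
$[J_-/xJ_+]=[P/xP]+[xP/xJ_+]-[P/J_-]$, whence
\begin{align*}
q^{[J_-/xJ_+]}
&=\prod_iq_i^{w_i}\,(q_{i+1}/q_i)^{v_i-a_i}\,(q_{i-1}/q_i)^{v_i+b_i}\\
&=(s'/s)^{\mathbf{a}}\,(t'/t)^{\mathbf{b}}
\prod_iq_i^{\,w_i-2v_i+v_{i-1}+v_{i+1}} .
\end{align*}
This is the required identity.
\end{proof}

Taking coefficients, we see that each product $E_\bd F_{\bd'}$ is a
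finite sum of products $F_{\bc'}E_\bc$, multiplied by polynomials in
the $H_i$.  Since $E(s)\one=\one$, the space $\tilde L(\bw)$ is stable
under $U^+$.

\subsection{Restriction To Fixed Points}

For a $T$-invariant $\phi\in\CF$, put
\[
\res\phi=\sum_{M\in\mathcal{M}}\phi(J_M)\,|M\rangle\in\mathcal{F}.
\]
The operators \eqref{eq:transfer} preserve $T$-invariance, so $\res$
is defined on $\tilde L(\bw)$.

\begin{prop}
\label{prop:res}
The map $\res$ commutes with $U^-$, $U^+$ and the $H_i$.  It maps
$\tilde L(\bw)$ isomorphically onto $\tilde L(\Lambda)$.
\end{prop}

\begin{proof}
At $J=J_M$, the integrals \eqref{eq:transfer} reduce to sums over
fixed points $J'=J_{M'}$.  The condition
$xJ_{M'}\subset J_M\subset J_{M'}$ says that $M$ is obtained from $M'$
by adding at most one box to each row.  Hence $\res$ commutes with the
$F_\bd$ and $E_\bd$, which generate $U^-$ and $U^+$.  It clearly
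preserves weights.

We have $F_i^{w_i+1}\one=0$, because $P$ has no quotient of dimension
$(w_i+1)\alpha_i$.  By \eqref{eq:presentation} there is a surjection
of $U^-$-modules $\tilde L(\Lambda)\to\tilde L(\bw)$ sending the
highest weight vector to $\one$.  Its composite with $\res$ is the
identity of $\tilde L(\Lambda)$, so both maps are isomorphisms.
\end{proof}

\begin{theo}
\label{thm:action}
The formulas \eqref{eq:action} define a representation of
$\glh_{n+1}$ on $\CF$, and $\tilde L(\bw)$ is an irreducible
submodule of highest weight $\Lambda$.  Define operators $B_m$,
$m\ne0$, by
\begin{align*}
\sum_\bd t^{|\bd|}F_\bd&=\exp\sum_{m\ge1}(-1)^{m-1}\frac{t^m}{m}B_{-m},&
\sum_\bd t^{|\bd|}E_\bd&=\exp\sum_{m\ge1}(-1)^{m-1}\frac{t^m}{m}B_{m},
\end{align*}
where $t$ is a single variable.  Then
$[B_m,B_{m'}]=lm\,\delta_{m,-m'}$, and the $B_m$ with $m$ divisible by
$n+1$ commute with all $E_i$, $F_i$ and $H_i$.
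\end{theo}

\begin{proof}
By Propositions~\ref{prop:exchange} and~\ref{prop:res}, relation
\eqref{eq:exchange} holds in every $\tilde L(\Lambda)$.  No nonzero
element of $U(\glh_r)$ annihilates all these modules.  To see this,
write such an element as $\sum A_j^-h_{jk}A_k^+$, with
$h_{jk}\in\C[H]$ and with the $A_j^-$ and the $A_k^+$ homogeneous and
linearly independent.  Let $A_1^+$ have the least total degree among
the $A_k^+$ that occur.  Take all $w_i$ large.  By
\eqref{eq:presentation}, $\tilde L(\Lambda)$ agrees with $U^-$ in the
degrees involved.  By irreducibility it then contains a vector that
$A_1^+$ sends to the highest weight vector and the other $A_k^+$ send
to zero.  Our element sends this vector to the class of
$\sum_jh_{j1}(\Lambda)A_j^-$, which is nonzero for some large
$\Lambda$.

Hence \eqref{eq:exchange} holds in $U(\glh_r)$.  Let $\mathcal{A}$ be
the algebra generated by $U^-$, $\C[H]$ and $U^+$, subject to the
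weight relations and to \eqref{eq:exchange}.  It acts on $\CF$ and
maps onto $U(\glh_r)$.  The relations give
$\mathcal{A}=U^-\C[H]\,U^+$, so this map is an isomorphism by the
Poincar\'e-Birkhoff-Witt theorem.  The claim about $\tilde L(\bw)$ is
Proposition~\ref{prop:res}.

Taking the logarithm of $W(t,\dots,t)$ shows that $B_{-m}$ is the
element $e_a\mapsto e_{a+m}$ of $\mathfrak{n}^-$, and $B_m$ is its
transpose.  For $m$ divisible by $r$ these are scalar matrices, which
commute with $\slh_r$.  When all $s_i=s$ and all $t_i=t$, relation
\eqref{eq:exchange} reads $E(s)F(t)=F(t)E(s)(1-st)^{-l}$, which gives
the commutators.
\end{proof}

This solves the problem of \cite[\S\S 4.3, 5.3]{FS} at every level.


\section{A Comparison Of The Two Bases}
\label{sec:comp}

\subsection{The Main Theorem}

The \emph{generic value} of a constructible function on $X_M$ is its
value on a dense open subset.  For $M$ $n$-reduced, Nakajima's
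function $g_{X_M}$ is the element of $L(\bw)$ with generic value $1$
on $X_M$ and $0$ on the other components of the varieties
$\mathcal{L}(\bv,\bw)$ \cite[Proposition 10.15]{N94}.

\begin{theo}
\label{thm:main}
Let $n\ge1$ and let $\Lambda$ be a dominant weight of any level
$l\ge1$.  Let $M$ and $M'$ run over the cylindric tuples.
\begin{enumerate}
\item The map $\res:\tilde L(\bw)\to\tilde L(\Lambda)$ is an
isomorphism of $\glh_{n+1}$-modules.  It restricts to an isomorphism
of $\slh_{n+1}$-modules $L(\bw)\to L(\Lambda)$, and it identifies
$\xi_M$ with evaluation at $J_M$.
\item There is a unique $g_M\in\tilde L(\bw)$ with generic value
$\delta_{M,M'}$ on each $X_{M'}$.  The $g_M$ form a basis of
$\tilde L(\bw)$, and $g_M=g_{X_M}$ when $M$ is $n$-reduced.
\item The function $g_M$ takes integer values.  It equals $1$ at every
point of $\mathcal{C}_M$, and it vanishes at every point of
$\mathcal{C}_{M'}$ unless $M'\le M$.
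\item One has
\[
\xi_M(g_M)=1,\qquad \xi_{M'}(g_M)\in\Z,\qquad
\xi_{M'}(g_M)=0\ \text{ unless }M'\le M .
\]
In particular, the matrix $\bigl(\xi_{\eta'}(g_{X_{M_\eta}})\bigr)$
indexed by $\Lambda$-paths is integral and unitriangular.
\end{enumerate}
\end{theo}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:res} and
Theorem~\ref{thm:action}.

Let $\phi_M(J)$ be the coefficient of $z^{f_M}$ in $\Phi_{P/J}$.
Taking this coefficient is an element $A$ of $U^-$, and
$\phi_M=A\one$ by \eqref{eq:action}.  So $\phi_M\in\tilde L(\bw)$.  By
Theorem~\ref{thm:flag}, $\phi_M$ has the three properties listed in
(3).  Hence the $\phi_M$ are linearly independent.  By (1) and
Proposition~\ref{prop:span}, the dimension of each weight space of
$\tilde L(\bw)$ is at most the number of cylindric tuples of that
weight.  So the $\phi_M$ form a basis.

The matrix of generic values of the $\phi_M$ is integral and
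unitriangular for $\le$.  Inverting it, we find that $g_M$ exists, is
unique, and lies in $\phi_M+\sum_{M'<M}\Z\phi_{M'}$.  Thus the $g_M$
form a basis and satisfy (3).  If $M$ is $n$-reduced, $g_{X_M}$ is
supported on the closed subvariety $\mathcal{L}(\bv,\bw)$.  It
therefore has generic value $0$ on each $X_{M'}$ with $M'$ not
$n$-reduced, and uniqueness gives $g_{X_M}=g_M$.  This proves (2).
Part (4) follows from (1) and (3), since $J_{M'}\in\mathcal{C}_{M'}$.
\end{proof}

\subsection{Consequences}

The first consequence is that the bijection of \cite{FS} can be
recovered from the vectors alone.

\begin{cor}
The bijection $g_{X_{M_\eta}}\leftrightarrow\xi_\eta$ is the only
bijection between Nakajima's basis and the path basis under which each
vector pairs nontrivially with its partner.
\end{cor}

\begin{proof}
Such a bijection preserves weights.  In each weight it gives a
permutation $\pi$ of a finite poset with $\pi(M)\le M$ for all $M$,
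and this forces $\pi$ to be the identity.
\end{proof}

The second is that the fixed points may be replaced by any other
points of the same types.

\begin{cor}
Choose an arbitrary point in each $\mathcal{C}_M$.  The evaluations at
these points form a $\Z$-basis of the graded dual of
$\bigoplus_M\Z g_M$.  In particular, a function in $\tilde L(\bw)$
that takes integer values at these points takes integer values
everywhere.  The same holds for $L(\bw)$, with $M$ running over the
$n$-reduced tuples.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(3), the values of the $g_M$ at these points
form a unitriangular integer matrix.
\end{proof}

\begin{rem}\label{rem:pbw}{\upshape
Taking $n$ large compared with $\bv$ and $\bw$ gives the same results
in type $A_\infty$.  If $w_i\ge v_i$ for all $i$, the diagrams of a
cylindric tuple have at most one row each.  Then $y=0$ on $P/J_M$, and
$\xi_M$ is the dual PBW monomial $z^{f_M}$.  When both conditions hold,
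Theorem~\ref{thm:main}(4) is the theorem of \cite{YZ}.}
\end{rem}


\section{Level One Representations}
\label{sec:level1}

Let $\Lambda=\Lambda_0$; the other weights of level one are obtained by
shifting degrees.  Now $P=R$, and every Young diagram is cylindric.

\subsection{Cores And Quotients}

We recall the standard description of the weights.  A diagram $\kappa$
is a \emph{core} if $c-r$ is a bead whenever $c$ is.  Let
$b_1<\dots<b_r$ be the least non-beads of $\kappa$ in the $r$ residue
classes, and put $\bv_\kappa=\dim R/J_\kappa$.  The weights of the
cores form the Weyl group orbit of $\Lambda_0$.  Every diagram has
dimension $\bv_\kappa+k\delta$ for a unique core $\kappa$ and a unique
$k\ge0$.  The diagrams $Y$ of this dimension correspond to the
$r$-tuples of partitions $(Y^1,\dots,Y^r)$ of total size $k$, the
beads of $Y$ being the numbers $b_a+r(Y^a(j)-j)$.  By
Proposition~\ref{prop:FS}, $\tL(\bv_\kappa+k\delta,\bw)$ has pure
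dimension $k$.  For $k=0$ it is the point $J_\kappa$, whose
characteristic function is $g_\kappa$.

We shall assume that $k\ge1$ and
\begin{equation}
\label{eq:far}
b_a-b_{a-1}\ge(k-1)r\qquad(2\le a\le r).
\end{equation}
The cores are parametrized by the finite root lattice, and for fixed
$k$ this condition excludes only finitely many translates of the root
hyperplanes.

Put $\theta=xy$.  For $c\in\Z$, let $\mu_c$ be the monomial
$x^py^q\in J_\kappa$ of least total degree with $p-q=c$.  The $\mu_c$
form a $\C[\theta]$-basis of $J_\kappa$.  They run along the boundary
of $\kappa$, so that $\mu_c/\mu_{c-1}$ is $y^{-1}$ if $c$ is a bead
and $x$ otherwise.  Put $\tau_a=x^{a-1}y^{a-1-r}$, $b_0=-\infty$ and
$b_{r+1}=\infty$.  Counting non-beads gives
\begin{equation}
\label{eq:slopes}
\mu_c=\tau_a\,\mu_{c-r}\quad\text{for }b_{a-1}\le c<b_a,\qquad\qquad
\tau_{a+1}=\theta\tau_a .
\end{equation}

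\subsection{A Family Of Modules}

For $1\le a\le r$, put
\[
J^{(a)}=\C[\theta,\tau_a^{\pm1}]\,J_\kappa\subset\C[x^{\pm1},y^{\pm1}],
\qquad
\Omega_a=\{c\in\Z\mid b_{a-1}-r\le c<b_a\}.
\]
By \eqref{eq:slopes}, each graded piece of $J^{(a)}$ is free of rank
one over $\C[\theta,\tau_a^{\pm1}]$.  The monomial $\mu_c$ generates
its piece if $c\in\Omega_a$, and lies in $\theta J^{(a)}$ otherwise.
For $m\ge1$ and a unit $\sigma\in\C[\theta]/(\theta^m)$, define
\[
N(a,m,\sigma)=J^{(a)}/(\theta^m,\ \tau_a-\sigma)J^{(a)} .
\]

Let $I_a\subset I$ be the set of residues of $b_a,\dots,b_r$.  If
$c-1$ and $c$ lie in $\Omega_a$, then $c$ is a bead exactly when its
residue lies in $I_a$.  So $N=N(a,m,\sigma)$ has the following
structure.  Each graded piece $N_i$ is isomorphic to
$\C[\theta]/(\theta^m)$.  For $i\in I_a$ the map $y:N_i\to N_{i-1}$ is
invertible, and for $i\notin I_a$ the map $x:N_{i-1}\to N_i$ is
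invertible.  The composite of these maps $y^{-1}$ and $x$ around the
cycle is $\sigma$.  Hence $N$ is indecomposable, $x$ is nilpotent on
it, and its isomorphism class determines $(a,m,\sigma)$.  The operator
$y$ is nilpotent exactly when $a>1$.

The next lemma is a form of the cylindric determinant formula of
Gessel and Krattenthaler \cite{GK}; see also \cite{LP}.

\begin{lem}
\label{lem:minor}
View $G\in\mathcal{U}$ as a matrix over $\C[[\zeta]]$ in the basis
$e_0,\dots,e_n$.  Then $\Phi_{N(a,m,\sigma)}(G)$ is $(-1)^{m(r-a)}$
times the coefficient of $\zeta^m$ in the principal minor of $G$ with
rows and columns $I_a$.
\end{lem}

\begin{proof}
Let $\chi_i$ be $1$ for $i\in I_a$ and $0$ otherwise.  A submodule has
graded pieces $\theta^{p_i}N_i$ with $0\le p_i\le m$.  Such pieces form
a submodule exactly when all the numbers $o_i=\chi_i+p_{i-1}-p_i$ are
$0$ or $1$.  A submodule with exponents $p_i'$ can follow it in a flag
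exactly when $p_i\le p_i'\le p_i+o_i$ for all $i$.

Regard $o_i$ as the number of particles at the site $i\in I$, and
$p_i$ as the number of moves made so far from $i$ to $i+1$.  A flag is
then a history of $r-a+1$ particles that start at $I_a$.  At each step
every particle stays or moves forward by one site, no site holds two
particles, and in total each bond is crossed $m$ times.  The last
condition says that the particles return to $I_a$ and that the bond
from $n$ to $0$ is crossed $m$ times.

The same histories, with the same weights, compute the diagonal entry
at $I_a$ of $W(t_k)\cdots W(t_1)$ in the exterior power of degree
$r-a+1$.  There each move from $n$ to $0$ contributes an extra factor
$(-1)^{r-a}\zeta$.  This proves the lemma for products of whirls, and
hence for all $G$.
\end{proof}

\begin{lem}
\label{lem:onto}
Assume \eqref{eq:far}.  Let $N$ be a direct sum of at most $k$ modules
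$N(a,m,\sigma)$ with pairwise distinct constant terms $\sigma(0)$.
Then the natural map $J_\kappa\to N$ is surjective.
\end{lem}

\begin{proof}
Since $\theta$ is nilpotent on $N$, it suffices to prove surjectivity
onto $N_i/\theta N_i$ for each $i\in I$.  This space has one
coordinate for each summand.  Fix a summand, with first index $a$.  We
construct an element of $J_\kappa$ for which only this coordinate is
nonzero.

Let $c,c+r,\dots,c+\nu r$ be the elements of $\Omega_a$ of residue
$i$, or the $k$ largest of them if $a=1$.  By \eqref{eq:far},
$\nu\ge k-1$.  By \eqref{eq:slopes}, $\pi(\tau_a)\mu_c\in J_\kappa$ for
every polynomial $\pi$ of degree at most $\nu$.  In a summand with
first index $a$, the coordinate of this element vanishes exactly when
$\pi(\sigma(0))=0$.  Of the listed integers, only $c$ can lie in
$\Omega_{a'}$ with $a'<a$, and only $c+\nu r$ can lie in $\Omega_{a'}$
with $a'>a$.  So the coordinates with $a'<a$ vanish if $\pi(0)=0$, and
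those with $a'>a$ vanish if $\deg\pi<\nu$.

Take for $\pi$ the monic polynomial whose roots are the numbers
$\sigma(0)$ of the other summands with first index $a$, together with
$0$ if some summand has $a'<a$.  Its degree is at most $k-1$, and at
most $k-2$ if some summand has $a'>a$.  So it has the required
properties.
\end{proof}

\subsection{The Transition Matrix}

Let $Z_1,\dots,Z_r$ be independent alphabets and put $Z_0=0$.  We write
$h_\lambda$, $m_\lambda$, $s_\lambda$ for the complete, monomial and
Schur symmetric functions, and use plethystic notation for sums and
differences of alphabets.  Put
\[
\mathbf{s}_Y=\prod_{a=1}^rs_{Y^a}[Z_a],\qquad
\mathbf{h}_Y=\prod_{a=1}^rh_{Y^a}[Z_a+\dots+Z_r],\qquad
\mathbf{m}_Y=\prod_{a=1}^rm_{Y^a}[Z_a-Z_{a-1}],
\]
and $\epsilon(Y)=(-1)^{\sum_a(r-a)|Y^a|}$.  Let
$\langle\cdot,\cdot\rangle$ be the scalar product for which the
$\mathbf{s}_Y$ are orthonormal.  The bases $\mathbf{h}_Y$ and
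$\mathbf{m}_Y$ are dual.  This follows from the Cauchy identity, since
$\sum_a(Z_a+\dots+Z_r)(Z_a'-Z_{a-1}')=\sum_aZ_aZ_a'$.

\begin{theo}
\label{thm:formula}
Assume \eqref{eq:far}.  For all diagrams $Y,Y'$ of dimension
$\bv_\kappa+k\delta$,
\[
\xi_{Y'}(g_Y)=\epsilon(Y)\,\epsilon(Y')\,
\langle\mathbf{s}_{Y'},\mathbf{m}_Y\rangle .
\]
\end{theo}

\begin{proof}
Let $D$ be the element of $\mathcal{U}$, with entries in the ring of
symmetric functions, given by $De_c=\sum_{m\ge0}h_m[Z_a]\,e_{c+mr}$
for $c\equiv b_a$.  It is diagonal as an $r\times r$ matrix.  Apply
the Jacobi-Trudi formula in each residue class.  It shows that the
coefficient of $|Y'\rangle$ in $D|\kappa\rangle$ is
$\epsilon_0(Y')\mathbf{s}_{Y'}$, where $\epsilon_0(Y')$ is a sign that
comes from reordering the wedge.  Let $\rho_Y$ be the generic value of
$Dg_\kappa$ on $X_Y$.  By Theorem~\ref{thm:main}(1) and (2),
\begin{equation}
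\label{eq:expand}
\epsilon_0(Y')\,\mathbf{s}_{Y'}=\sum_Y\xi_{Y'}(g_Y)\,\rho_Y .
\end{equation}

Fix $Y$.  Form the direct sum $N$ with one summand $N(a,m,\sigma)$ for
each $a$ and each part $m$ of $Y^a$, the constant terms $\sigma(0)$
being distinct.  By Lemma~\ref{lem:onto}, the kernel $J$ of
$J_\kappa\to N$ is a point of $\tL(\bv_\kappa+k\delta,\bw)$.  It
depends algebraically on the units $\sigma$, which range over an
irreducible variety of dimension $k$.  It determines $N$, and so by the
Krull-Schmidt theorem it determines these units up to order.  The
points $J$ therefore form a dense subset of an irreducible component,
say $X_{Y^*}$.  By \eqref{eq:action}, \eqref{eq:mult} and
Lemma~\ref{lem:minor},
\[
\rho_{Y^*}=(Dg_\kappa)(J)=\Phi_N(D)=\epsilon(Y)\,\mathbf{h}_Y .
\]
The $\mathbf{h}_Y$ are linearly independent, so $Y\mapsto Y^*$ is a
permutation.  Pairing \eqref{eq:expand} with $\mathbf{m}_Y$ gives
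\begin{equation}
\label{eq:almost}
\xi_{Y'}(g_{Y^*})=\epsilon(Y)\,\epsilon_0(Y')\,
\langle\mathbf{s}_{Y'},\mathbf{m}_Y\rangle .
\end{equation}

The part of $\mathbf{m}_Y$ of degree $|Y^a|$ in $Z_a$ for every $a$ is
$\prod_am_{Y^a}[Z_a]$.  Since $\langle s_\lambda,m_\lambda\rangle=1$,
we get $\langle\mathbf{s}_Y,\mathbf{m}_Y\rangle=1$.  Hence
$\xi_Y(g_{Y^*})\ne0$, and Theorem~\ref{thm:main}(4) gives $Y\le Y^*$
for all $Y$.  So $Y^*=Y$.  Now $\xi_Y(g_Y)=1$ gives
$\epsilon_0=\epsilon$, and \eqref{eq:almost} is the stated formula.
\end{proof}

For example, take $n=1$, $\kappa=[1]$ and $k=2$.  Then
\[
\res g_{[5]}=|5\rangle-|3,2\rangle-|2,2,1\rangle+|1,1,1,1,1\rangle .
\]

\begin{cor}
For every $n\ge1$, the numbers $\xi_{\eta'}(g_{X_{M_\eta}})$ for the
basic representation of $\slh_{n+1}$ are bounded neither above nor
below.
\end{cor}

\begin{proof}
Given $k$, choose $\kappa$ satisfying \eqref{eq:far}.  Consider the
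diagrams with $Y^a$ empty for $a<r$.  They are $n$-reduced, since $y$
is nilpotent on the corresponding modules $N$ above.  For two such
diagrams, with last components $\lambda$ and $\lambda'$, the entry is
$\langle s_{\lambda'},m_\lambda\rangle$.  For $\lambda'=(1^k)$ this is
the coefficient of $h_\lambda$ in the elementary symmetric function of
degree $k$.  It equals $-(k-1)$ for $\lambda=(2,1^{k-2})$ and $k-2$
for $\lambda=(3,1^{k-3})$.
\end{proof}

\begin{rem}{\upshape
The weights \eqref{eq:far} are those of Rouquier blocks.  For the
canonical basis in such weights, Chuang and Tan \cite{CT} and Leclerc
and Miyachi \cite{LM} found formulas of the same shape, with Schur
functions in place of the monomial functions.  The components in the
proof are modelled on the subvarieties of a Hilbert scheme that
Grojnowski and Nakajima attach to a curve, which also correspond to
monomial functions \cite[Chapter 9]{N99}.  When \eqref{eq:far} fails,
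the map in Lemma~\ref{lem:onto} need not be surjective.  For those
weights, and for higher levels, we have no closed formula for the
entries off the diagonal.}
\end{rem}


\begin{thebibliography}{GLS}

\bibitem[B]{B} V. Baranovsky, \emph{Moduli of sheaves on surfaces and
action of the oscillator algebra}, J. Differential Geom. 55 (2000).

\bibitem[Ba]{Ba} P. Baumann, \emph{The canonical basis and the quantum
Frobenius morphism}, arXiv:1201.0303.

\bibitem[Bo]{Bo} T. Bozec, \emph{Quivers with loops and generalized
crystals}, Compos. Math. 152 (2016).

\bibitem[CT]{CT} J. Chuang and K. M. Tan, \emph{Some canonical basis
vectors in the basic $U_q(\slh_n)$-module}, J. Algebra 248 (2002).

\bibitem[D]{D} E. Date, M. Jimbo, A. Kuniba, T. Miwa and M. Okado,
\emph{Paths, Maya diagrams and representations of $\slh(r,\C)$},
Adv. Stud. Pure Math. 19 (1989).

\bibitem[FLX]{FLX} J. Fang, Y. Lan and J. Xiao, \emph{The
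correspondence between the canonical and semicanonical bases},
arXiv:2210.16758.

\bibitem[FS]{FS} I. B. Frenkel and A. Savage, \emph{Bases of
representations of type $A$ affine Lie algebras via quiver varieties
and statistical mechanics}, Int. Math. Res. Not. (2003),
arXiv:math/0211452.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer,
\emph{Semicanonical bases and preprojective algebras},
Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem[GK]{GK} I. Gessel and C. Krattenthaler, \emph{Cylindric
partitions}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem[H]{H} L. Hennecart, \emph{Geometric realisations of the
unipotent enveloping algebra of a quiver}, arXiv:2209.06552.

\bibitem[J]{J} N. Jacon, \emph{On the parametrization of the simple
modules for Ariki-Koike algebras at roots of unity}, J. Math. Kyoto
Univ. 44 (2004).

\bibitem[K]{K} V. Kac, \emph{Infinite dimensional Lie algebras}, third
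edition, Cambridge University Press, 1990.

\bibitem[KP]{KP} S.-J. Kang and E. Park, \emph{Quiver varieties and
path realizations arising from adjoint crystals of type $A_n^{(1)}$},
arXiv:1009.2355.

\bibitem[LP]{LP} T. Lam and P. Pylyavskyy, \emph{Total positivity in
loop groups I: whirls and curls}, Adv. Math. 230 (2012).

\bibitem[LM]{LM} B. Leclerc and H. Miyachi, \emph{Some closed formulas
for canonical bases of Fock spaces}, Represent. Theory 6 (2002).

\bibitem[MO]{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and
quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem[N94]{N94} H. Nakajima, \emph{Instantons on ALE spaces, quiver
varieties, and Kac-Moody algebras}, Duke Math. J. 76 (1994).

\bibitem[N99]{N99} H. Nakajima, \emph{Lectures on Hilbert schemes of
points on surfaces}, Amer. Math. Soc., 1999.

\bibitem[P]{P} E. Park, \emph{Quiver varieties and adjoint crystals of
level $\ell$ for type $A_n^{(1)}$}, arXiv:1011.5759.

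\bibitem[Sa]{Sa} A. Savage, \emph{Geometric and combinatorial
realizations of crystal graphs}, arXiv:math/0310314.

\bibitem[Sch]{Sch} O. Schiffmann, \emph{The Hall algebra of a cyclic
quiver and canonical bases of the Fock space}, arXiv:math/9906069.

\bibitem[Sc]{Sc} J. Scott, \emph{Block-Toeplitz determinants, chess
tableaux, and the type $\widehat{A_1}$ Geiss-Leclerc-Schr\"oer
$\varphi$-map}, arXiv:0707.3046.

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{On the
decomposition matrices of the quantized Schur algebra}, Duke
Math. J. 100 (1999).

\bibitem[Y]{Y} Y. Yamada, \emph{A birational representation of Weyl
group, combinatorial $R$-matrix and discrete Toda equation}, in
Physics and Combinatorics 2000, World Scientific, 2001.

\bibitem[YZ]{YZ} H. Yin and S. Zhang, \emph{The matrix between PBW
basis and semicanonical basis of $U^+(\mathfrak{sl}_n(\C))$},
arXiv:1212.2297.

\end{thebibliography}

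\end{document}
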